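\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sU}{\mathsf U}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Nm}{\mathcal N}
\newcommand{\Prob}{\mathcal P}
\DeclareMathOperator{\cav}{cav}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}
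\DeclareMathOperator{\Law}{Law}

\title[Nested R\'enyi divergences]{Information flows are ranked by nested R\'enyi divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The adapted weak topology specifies when two flows of information are close for the purposes of sequential decision making. We ask when one flow is better than another, and by how much.

For experiments which reveal information about an unknown parameter over $N$ periods we determine the \emph{exchange rate}: the number of independent copies of one experiment that can be replaced, per copy of another, without loss in any sequential decision problem. It is the infimum of the ratios of their \emph{nested R\'enyi divergences}, an explicit family obtained by alternating geometric means and conditional expectations. For $N=1$ this is the known answer to Blackwell's question on large samples. Our result holds for every $N$, every finite parameter set and arbitrary filtrations, provided that likelihood ratios are bounded and the first period distinguishes the parameters.

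The same divergences generate the adapted weak topology. Hence no part of the temporal structure of information becomes irrelevant in large samples.
\end{abstract}

\maketitle

{\bf Keywords:} adapted weak topology, causal coupling, nested distribution, comparison of sequential experiments, Blackwell order in large samples, R\'enyi divergence

\section{Introduction}

\subsection{Outline}
Two models with almost the same law can lead to very different decisions if they release information at different times. Backhoff-Veraguas, Bartl, Beiglb\"ock and Eder \cite{BBBE} showed that the known ways of taking this into account all produce one topology, the adapted weak topology. Behind one of its descriptions lies an order: a causal coupling transfers strategies from one process to another, and two processes are close if each can almost be produced causally from the other.

The topology tells us when two flows of information are nearly interchangeable. It does not tell us how to choose between two flows which are not. The causal order rarely does so either, since most pairs are incomparable. The same difficulty arises for static information, where Blackwell \cite{Bl51} asked what happens if experiments are repeated many times. His question was answered by Mu, Pomatto, Strack and Tamuz \cite{MPST} for two parameter values and by Farooq, Fritz, Haapasalo and Tomamichel \cite{FFHT} for finitely many. In large samples, static experiments are ranked by their R\'enyi divergences.

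We solve the corresponding problem for information which arrives over time. One might hope that it suffices to compare R\'enyi divergences date by date. This fails even when the signals of different periods are independent (Example \ref{ex:swap}). Our main result (Theorem \ref{thm:main}) identifies the quantities which do suffice. They are indexed by iterated measures on the parameter set, and they determine the whole nested distribution of the experiment (Theorem \ref{thm:top}).

\subsection{Filtered experiments and the causal order}
Fix a number of periods $N\ge1$ and a finite set $\Theta$ with $k\ge2$ elements. A \emph{(filtered) experiment} is a tuple
\[
\sE=\big(\Omega,(\F_t)_{t=0}^N,(P_\theta)_{\theta\in\Theta}\big),
\]
where $(\F_t)_t$ is a filtration with $\F_0$ trivial and the $P_\theta$ are probabilities on $\F_N$. We always assume that $\sE$ is \emph{$L$-bounded} for some $L$, i.e.\ $P_\vartheta\le LP_\theta$ for all $\theta,\vartheta$. We call $\sE$ \emph{finite} if $\F_N$ is finite, and \emph{separating} if the restrictions of the $P_\theta$ to $\F_1$ are pairwise distinct.

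If $\sF$ is a second experiment, with measures $Q_\theta$, then $\sE\otimes\sF$ carries the product filtration and the measures $P_\theta\otimes Q_\theta$. Thus the $n$-fold product $\sE^n$ consists of $n$ independent copies of $\sE$ which run side by side.

A \emph{sequential decision problem} is given by finite action sets $A_1,\dots,A_N$ and a payoff $u:\Theta\times A_1\times\dots\times A_N\to\R$. Its value is
\[
v^u(\sE):=\sup\Big\{\sum_\theta\E_\theta\big[u(\theta,a_1,\dots,a_N)\big]:\ a_t:\Omega\to A_t\text{ is $\F_t$-measurable}\Big\}.
\]
A prior on $\Theta$ can be absorbed into $u$. We write $\sE\succeq\sF$ if $v^u(\sE)\ge v^u(\sF)$ for all such problems. For finite experiments this is equivalent to the existence of a single causal kernel which carries $P_\theta$ to $Q_\theta$ for every $\theta$, see \cite{Gr,dO}. We will only use the evident fact that such a kernel is sufficient.

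The \emph{exchange rate} from $\sE$ to $\sF$ is
\[
R(\sE,\sF):=\sup\big\{r\ge0:\ \sE^n\succeq\sF^{\lfloor rn\rfloor}\text{ for all large }n\big\}.
\]
No error is permitted here, and the decision problem may depend on $n$.

\subsection{Nested R\'enyi divergences}
Starting from $\C_0:=\V_0:=\Theta$, define two sequences of index sets by
\begin{align*}
\C_{j+1}&:=\{\xi:\ \xi\text{ is a finitely supported probability on }\C_j\},\\
\V_{j+1}&:=\{(\zeta,m):\ \zeta\in\V_j,\ m\ge0\text{ is a finitely supported finite measure on }\C_j\}.
\end{align*}
Let $\K_j$ be the disjoint union of $\C_j$ and $\V_j$, and let $|m|$ be the mass of $m$.

Given $\sE$, put $\bar P:=\frac1k\sum_\theta P_\theta$ and $h_\theta:=dP_\theta/d\bar P$. Going backwards in time, we attach an $\F_t$-measurable random variable to each element of $\K_{N-t}$:
\begin{equation}\label{eq:h}
h_\xi:=\bar\E\Big[\prod_\eta h_\eta^{\xi(\eta)}\,\Big|\,\F_t\Big],\qquad
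h_{(\zeta,m)}:=\bar\E\Big[h_\zeta^{1+|m|}\prod_\eta h_\eta^{-m(\eta)}\,\Big|\,\F_t\Big].
\end{equation}
For $t=0$ these are numbers. The \emph{nested R\'enyi divergences} of $\sE$ are
\[
D_\xi(\sE):=-\log h_\xi\quad(\xi\in\C_N),\qquad D_\zeta(\sE):=\log h_\zeta\quad(\zeta\in\V_N).
\]
For $N=1$ they are, up to normalization, the multivariate R\'enyi divergences of \cite{FFHT}. For $N=2$ and finitely valued signals $x_1,x_2$, an index $\xi\in\C_2$ is a distribution of probability vectors $\alpha$ on $\Theta$, and
\[
D_\xi(\sE)=-\log\sum_{x_1}\prod_\alpha\Big(\sum_{x_2}\prod_\theta P_\theta(x_1,x_2)^{\alpha(\theta)}\Big)^{\xi(\alpha)}.
\]

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\sE,\sF$ be filtered experiments, with $\sE$ separating. Then
\[
R(\sE,\sF)=\inf\Big\{\frac{D_\kappa(\sE)}{D_\kappa(\sF)}:\ \kappa\in\K_N,\ D_\kappa(\sF)>0\Big\}.
\]
In particular, $\sE^n\succeq\sF^n$ holds for all large $n$ if the infimum exceeds $1$. It holds for no $n\ge1$ if the infimum is less than $1$.
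\end{theorem}

For finite experiments we also bound the number of extra observations needed at the critical rate. Here $\sE$ need not be separating.

\begin{theorem}\label{thm:finite}
Let $\sE,\sF,\sU$ be finite experiments, with $\sU$ separating. The following are equivalent.
\begin{enumerate}
\item $D_\kappa(\sE)\ge D_\kappa(\sF)$ for all $\kappa\in\K_N$.
\item $\sE^n\otimes\sU^{r_n}\succeq\sF^n$ for all large $n$, for some sequence $r_n=O\big(n^{3/4}(\log n)^{1/4}\big)$.
\end{enumerate}
\end{theorem}

It follows that the nested divergences generate every additive measure of dynamic information.

\begin{corollary}\label{cor:additive}
Let $\Phi$ assign a real number to each filtered experiment. Suppose that $\Phi$ is increasing for $\succeq$ and that $\Phi(\sE\otimes\sF)=\Phi(\sE)+\Phi(\sF)$. Then $\Phi$ belongs to the closure, for pointwise convergence, of the convex cone generated by the $D_\kappa$, $\kappa\in\K_N$.
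\end{corollary}

\begin{remark}
We do not decide whether $\sE^n\succeq\sF^n$ when the infimum equals $1$, and we do not claim that the exponent $3/4$ is optimal. Unbounded likelihood ratios are not covered.
\end{remark}

\subsection{The adapted weak topology}\label{sec:introtop}
Write $\Prob(S)$ for the set of probabilities on a compact metric space $S$, with the Kantorovich distance. The posterior under the uniform prior and its iterated predictions are
\[
Z_N:=(h_\theta/k)_\theta\in\Prob(\Theta),\qquad Z_t:=\Law_{\bar P}(Z_{t+1}\,|\,\F_t)\quad(t<N).
\]
We call $\Nm(\sE):=Z_0\in\Prob(\cdots\Prob(\Theta)\cdots)$ the \emph{nested distribution} of $\sE$. This construction goes back to Vershik \cite{Ve} and Pflug \cite{Pf}. Convergence of $\Nm(\sE)$ is adapted weak convergence of the process which carries the filtration of $\sE$ and discloses $\theta$ at time $N+1$, see \cite{BBBE,BBP}.

\begin{theorem}\label{thm:top}
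For $L$-bounded experiments $\sE,\sE_1,\sE_2,\dots$ the following are equivalent.
\begin{enumerate}
\item $\Nm(\sE_i)\to\Nm(\sE)$.
\item $v^u(\sE_i)\to v^u(\sE)$ for every sequential decision problem $u$.
\item $D_\xi(\sE_i)\to D_\xi(\sE)$ for every $\xi\in\C_N$.
\end{enumerate}
In particular, if $R(\sE,\sF)\ge1$ and $R(\sF,\sE)\ge1$, then $\Nm(\sE)=\Nm(\sF)$.
\end{theorem}

The equivalence of (1) and (2) is of the kind established in \cite{BBBE}, and the point of the theorem is (3). For $N=1$ it is the classical description of the convergence of experiments by Hellinger transforms \cite{LC}.

\subsection{Independent signals}
Suppose that one signal is observed in each period and that the signals are independent under every $P_\theta$. If the $t$-th signal has densities $p_{t,\theta}$, put
\[
\Lambda^\sE_t(\alpha):=\log\int\prod_\theta p_{t,\theta}^{\alpha(\theta)}\qquad\Big(\alpha\in\R^\Theta,\ \sum_\theta\alpha(\theta)=1\Big).
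\]
Let $\mathbb S:=\Prob(\Theta)$, and let $\mathbb S_\theta$ consist of those $\alpha$ with $\alpha(\vartheta)\le0$ for all $\vartheta\ne\theta$. Write $\cav$ for the least concave majorant on $\mathbb S$.

\begin{corollary}\label{cor:indep}
Let $\sE,\sF$ have independent signals, with $\sE$ separating. Let $r>0$ and $\Delta_t:=\Lambda_t^\sE-r\Lambda_t^\sF$. Define $\overline\Delta_t$ on $\mathbb S$ and $\underline\Delta_t$ on each $\mathbb S_\theta$ by $\overline\Delta_N:=\Delta_N$, $\underline\Delta_N:=\Delta_N$ and
\begin{align*}
\overline\Delta_t&:=\Delta_t+\cav\overline\Delta_{t+1},\\
\underline\Delta_t(\alpha)&:=\Delta_t(\alpha)+\inf\big\{(1+s)\underline\Delta_{t+1}(\beta)-s\cav\overline\Delta_{t+1}(\gamma)\big\},
\end{align*}
where the infimum runs over $s\ge0$, $\beta\in\mathbb S_\theta$, $\gamma\in\mathbb S$ with $\alpha=(1+s)\beta-s\gamma$. Then $R(\sE,\sF)\ge r$ if and only if $\overline\Delta_1\le0$ and $\underline\Delta_1\ge0$.
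\end{corollary}

\begin{example}\label{ex:swap}
Let $\Theta=\{0,1\}$. Let the signal $A$ report $\theta$ with error probability $1/20$. Let $B$ be an independent signal of the same kind which is erased with probability $1/2$. In $\sE$ one sees first $A$ and then $B$, and in $\sF$ first $B$ and then $A$. At each date $\sE$ is at least as informative as $\sF$ in the sense of Blackwell. Nevertheless $R(\sE,\sF)<1$. Receiving the better signals first thus costs a positive fraction of the sample in some decision problems.
\end{example}

\subsection{Remarks on related work}
\subsubsection{Adapted topologies}
The theory of \cite{BBBE} was extended to general filtrations in \cite{BBP} and to continuous time in \cite{BBPSZ}. In both cases the underlying equivalence is equality of adapted distributions in the sense of Hoover and Keisler \cite{HK}. Theorem \ref{thm:top} shows that mutual domination in large samples leads to this same equivalence. Compactness in the adapted weak topology is also what takes us from finite to general filtrations in the proof of Theorem \ref{thm:main}.

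\subsubsection{Comparison of sequential experiments}
Blackwell's theorem \cite{Bl53} was carried over to sequential experiments by Greenshtein \cite{Gr}, see also de Oliveira \cite{dO}. For additively separable payoffs it is enough to compare date by date \cite{WW}, and discounted problems are treated in \cite{RV}. These works compare two given information flows. We are not aware of an earlier large-sample criterion for $N\ge2$.

\subsubsection{Large samples}
For $N=1$, Theorem \ref{thm:main} belongs to the line of work \cite{MPST,FFHT,VTH,Ha}. The passage from a large-sample theorem to a description of additive functionals follows \cite{MPST}. Closest in form to \eqref{eq:h} is the work of Rubboli, Haapasalo and Tomamichel \cite{RHT}. They show that conditional majorization, an order on two-stage objects, is governed in large samples by exponential means of averaged R\'enyi entropies.

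The proofs in \cite{FFHT,RHT} use Fritz's theory of preordered semirings and require a classification of all monotone homomorphisms. We construct the causal kernel directly, and the sets $\C_j$ and $\V_j$ appear as sets of Lagrange multipliers. Two known devices enter. The inversion of an almost perfect test is used in \cite{FFHT} to show that powers of a separating experiment dominate any given one. Barycentric quantization is the dual quantization of \cite{PW}.

\section{Preparations}

In this section we show that the $D_\kappa$ are additive and monotone, which gives the easy halves of Theorems \ref{thm:main} and \ref{thm:finite}. Section \ref{sec:minimax} translates inequalities between nested divergences into statements about relative entropies. Section \ref{sec:sim} turns these into a causal kernel and proves Theorem \ref{thm:finite}. Theorem \ref{thm:main} and Corollary \ref{cor:additive} are proved in Section \ref{sec:general}, Theorem \ref{thm:top} in Section \ref{sec:top}, and the claims about independent signals in Section \ref{sec:indep}.

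\subsection{Notation}
\subsubsection{Spaces}
We fix a bound $L>1$ for the experiments under consideration. Then $Z_t$ takes values in the compact convex set $\Z_t$ given by
\[
\Z_N:=\{p\in\Prob(\Theta):p(\vartheta)\le Lp(\theta)\text{ for all }\theta,\vartheta\},\qquad\Z_t:=\Prob(\Z_{t+1}).
\]
The law of $(Z_1,\dots,Z_N)$ under $\bar P$ is $Z_0(dz_1)z_1(dz_2)\cdots z_{N-1}(dz_N)$. By induction, for $\kappa\in\K_{N-t}$ the variable $h_\kappa$ is a positive continuous function of $Z_t$, and this function does not depend on the experiment. We denote it by $h_\kappa$ as well.

\subsubsection{Indices}
We regard $\theta\in\Theta$ as an element of every $\C_j$ and $\V_j$ by identifying it with $\delta_\theta$ and with $(\theta,0)$. These indices are called \emph{pure}. The corresponding variable at time $t$ is $h_{\theta,t}:=\bar\E[h_\theta|\F_t]$.

Every index has a barycenter $\bar\kappa\in\R^\Theta$ whose coordinates sum to one:
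\[
\bar\theta:=\delta_\theta,\qquad\bar\xi:=\int\bar\eta\,\xi(d\eta),\qquad\overline{(\zeta,m)}:=(1+|m|)\bar\zeta-\int\bar\eta\,m(d\eta).
\]
Each $\zeta\in\V_j$ is built from a single element of $\V_0$, its \emph{base}. We write $\V_j^\theta$ for the indices with base $\theta$; their barycenters lie in $\mathbb S_\theta$. As the base of $\xi\in\C_j$ we choose a maximizer of $\bar\xi$.

\subsubsection{A reference parameter}
We will often fix $\theta$ and work under $P_\theta$. For $\kappa\in\K_{N-t}$ we then put $\ell_\kappa:=\log(h_\kappa/h_{\theta,t})$. At time $N$ we have $\ell_\vartheta=\log dP_\vartheta/dP_\theta$, and \eqref{eq:h} becomes
\begin{equation}\label{eq:ell}
\ell_\xi=\log\E_\theta\big[e^{\int\ell_\eta\,\xi(d\eta)}\big|\F_t\big],\qquad
\ell_{(\zeta,m)}=\log\E_\theta\big[e^{\ell_\zeta+\int(\ell_\zeta-\ell_\eta)\,m(d\eta)}\big|\F_t\big].
\end{equation}
For $t<N$ and $z\in\Z_t$, let $z^\theta$ be the probability with density $h_{\theta,t+1}/h_{\theta,t}(z)$ with respect to $z$. Then $Z_t^\theta$ is the law of $Z_{t+1}$ given $\F_t$ under $P_\theta$.

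For $\kappa\in\C_j\cup\V_j^\theta$ put $w(\kappa):=|1-\bar\kappa(\theta)|$. Then
\begin{equation}\label{eq:w}
w(\xi)=\int w\,d\xi,\qquad w(\zeta,m)=(1+|m|)w(\zeta)+\int w\,dm,
\end{equation}
and induction in \eqref{eq:ell} yields
\begin{equation}\label{eq:bound}
|\ell_\kappa|\le w(\kappa)\log L.
\end{equation}
When $\theta$ is the base of $\kappa$ we write $\|\kappa\|$ for $w(\kappa)$.

\subsection{Additivity and monotonicity}
Let $\D_N$ be the set of finite maxima of linear functions on $\Z_N$. For $1\le t<N$ let $\D_t$ be the set of finite maxima of functions $z\mapsto\int V\,dz$ on $\Z_t$, where $V\in\D_{t+1}$. Each $\D_t$ is a convex cone of continuous convex functions and is closed under finite maxima. By dynamic programming, the functionals $v^u$ are exactly those of the form
\begin{equation}\label{eq:DP}
\sE\mapsto\int V\,d\Nm(\sE),\qquad V\in\D_1.
\end{equation}

\begin{lemma}\label{lem:product}
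If $\sE\succeq\sF$, then $\sE\otimes\sG\succeq\sF\otimes\sG$ for every $\sG$.
\end{lemma}
\begin{proof}
Let $\sG$ be finite. A strategy for $\sF\otimes\sG$ is an $\sF$-adapted choice of maps from the atoms of $\sG$ at time $t$ to $A_t$. Hence $v^u(\,\cdot\otimes\sG)$ is the value of another decision problem, and the claim follows. In general, sets in a product $\sigma$-field can be approximated by finite unions of rectangles. So $v^u(\sF\otimes\sG)$ is the supremum of the values obtained from finite subfiltrations of $\sG$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $\kappa\in\K_N$. Then $D_\kappa(\sE\otimes\sF)=D_\kappa(\sE)+D_\kappa(\sF)$, and $\sE\succeq\sF$ implies $D_\kappa(\sE)\ge D_\kappa(\sF)\ge0$. Moreover, on $L$-bounded experiments, $-h_\xi$ for $\xi\in\C_N$ and $h_\zeta$ for $\zeta\in\V_N$ are uniform limits of functionals $v^u$.
\end{lemma}
\begin{proof}
By \eqref{eq:ell} and independence, each $\ell_\kappa$ of a product is the sum of the $\ell_\kappa$ of the factors. This gives additivity.

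We show by backward induction on $t\ge1$ that $-h_\eta$ and $h_\zeta$ belong to the uniform closure $\overline{\D_t}$ for $\eta\in\C_{N-t}$ and $\zeta\in\V_{N-t}$. For $t=N$ these functions are linear. On the positive orthant the maps
\[
y\mapsto-\prod_\eta y_\eta^{\xi(\eta)},\qquad(x,y)\mapsto x^{1+|m|}\prod_\eta y_\eta^{-m(\eta)}
\]
are convex. For the second one, note that $x^{1+s}g^{-s}$ is convex in $(x,g)$ and decreasing in $g$, and that geometric means are concave. Both maps are homogeneous of degree one, increasing in $x$ and decreasing in $y$. On compact sets they are therefore uniform limits of finite maxima of linear forms $cx-\sum_\eta c_\eta y_\eta$ with $c,c_\eta\ge0$.

Hence, if the claim holds at time $t$, the integrands in \eqref{eq:h} for time $t-1$ belong to $\overline{\D_t}$, the first one after a change of sign. This is the induction step, and for $t=1$ it gives the last assertion by \eqref{eq:DP}. Monotonicity follows. Finally, every experiment dominates the trivial one, whose divergences vanish.
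\end{proof}

\begin{lemma}\label{lem:sep}
We have $D_\kappa(\sE)\le\|\kappa\|\log L$. If $\sE$ is separating, there is $c>0$ such that $D_\kappa(\sE)\ge c\|\kappa\|$ for all $\kappa\in\K_N$.
\end{lemma}
\begin{proof}
The upper bound is \eqref{eq:bound}. For the lower bound we may assume, by monotonicity, that $\F_N=\F_1$. Then $\log h_\kappa=\Lambda(\bar\kappa)$, where $\Lambda(\alpha):=\log\bar\E\prod_\vartheta h_\vartheta^{\alpha(\vartheta)}$. Let $\theta$ be the base of $\kappa$. If $\kappa\in\V_N$, Jensen's inequality under $P_\theta$ gives
\[
\Lambda(\bar\kappa)\ge\sum_{\vartheta\ne\theta}|\bar\kappa(\vartheta)|\KL(P_\theta|P_\vartheta)\ge c\|\kappa\|.
\]
If $\kappa\in\C_N$, write $\bar\kappa=(1-s)\delta_\theta+s\beta$, where $s=\frac k{k-1}\|\kappa\|\le1$, $\beta\in\mathbb S$ and $\beta(\theta)=1/k$. On the compact set of such $\beta$ we have $\Lambda\le-c<0$, by the strict inequality between geometric and arithmetic means. Since $\Lambda$ is convex and $\Lambda(\delta_\theta)=0$, we get $\Lambda(\bar\kappa)\le-cs$.
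\end{proof}

\section{Two minimax lemmas}\label{sec:minimax}

In this section and the next, $\sE$ and $\sF$ are finite and satisfy
\begin{equation}\label{eq:hyp}
D_\kappa(\sE)\ge D_\kappa(\sF)\qquad\text{for all }\kappa\in\K_N.
\end{equation}
We want to produce the empirical distribution of $\sF^n$ from that of $\sE^n$, one period at a time. On the exponential scale this poses two tasks. Whatever we observe, we must be able to respond without making any output too likely under any parameter. The indices in $\C_N$ guarantee this (Lemma \ref{lem:respond}). We must also produce each output often enough, without losing the ability to respond if the observations take a different turn. This is the role of $\V_N$ (Lemma \ref{lem:steer}).

Fix a reference parameter $\theta$ and write $P:=P_\theta$, $Q:=Q_\theta$. Let $X_t$ and $Y_t$ be the sets of non-null atoms of $\sE$ and $\sF$ at time $t$. For $\mu\in\Prob(X_t)$ and $s\le t$, let $\mu_s$ be the image of $\mu$ on $X_s$; we say that $\mu$ \emph{extends} $\mu_s$. Let $\mu_sP$ be the extension of $\mu_s$ by the conditional laws of $P$. Put
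\[
I_{s,t}(\mu):=\KL\big(\mu_t\,\big|\,(\mu_sP)_t\big),\qquad I_t:=I_{0,t}.
\]
These functions are convex and continuous, and $I_{r,t}=I_{r,s}+I_{s,t}$. Define $\nu_sQ$, $J_{s,t}(\nu)$ and $J_t(\nu)$ in the same way for $\sF$. The Gibbs variational principle reads
\begin{equation}\label{eq:gibbs}
\min_{\mu_{t+1}\text{ extends }\mu_t}\big[I_{t,t+1}(\mu)-\mu_{t+1}(g)\big]=-\mu_t\big(\log\E_\theta[e^g|\F_t]\big).
\end{equation}

Below, $\ell_\kappa$ is computed in $\sE$ when it is integrated over $X_t$, and in $\sF$ when it is integrated over $Y_t$. For $\delta\ge0$ set
\[
b_t^\delta(\mu,\nu):=\sup_{\xi\in\C_{N-t}}\big[\mu_t(\ell_\xi)-\nu_t(\ell_\xi)-\delta w(\xi)\big].
\]
The index $\xi=\theta$ shows that $b^\delta_t\ge0$, and \eqref{eq:hyp} gives $b_0^0=0$. By \eqref{eq:bound},
\begin{equation}\label{eq:perturb}
b_t^\delta(\mu',\nu')\le b_t^0(\mu,\nu)\quad\text{if}\quad\big(\|\mu'_t-\mu_t\|_1+\|\nu'_t-\nu_t\|_1\big)\log L\le\delta.
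\end{equation}
At the final time we have
\begin{equation}\label{eq:final}
\mu_N(\ell_\vartheta)\le\nu_N(\ell_\vartheta)+b_N^\delta(\mu,\nu)+\delta\qquad(\vartheta\in\Theta).
\end{equation}

We use the minimax theorem \cite{Fan} in the following form. If $f(x,y)$ is convex and continuous in $x$ on a compact convex subset of $\R^d$, and affine in $y$ on an arbitrary convex set, then $\min_x\sup_yf=\sup_y\min_xf$.

\begin{lemma}\label{lem:respond}
Let $t<N$, $\mu\in\Prob(X_{t+1})$ and $\nu_t\in\Prob(Y_t)$. Then $\nu_t$ has an extension $\nu\in\Prob(Y_{t+1})$ with
\[
b_{t+1}^\delta(\mu,\nu)+J_{t,t+1}(\nu)\le b_t^\delta(\mu,\nu)+I_{t,t+1}(\mu).
\]
Consequently, $b_t^0(\mu,\nu)=0$ implies $b_s^0(\mu_tP,\nu_tQ)=0$ for all $s\ge t$.
\end{lemma}
\begin{proof}
For $\xi\in\C_{N-t}$ put $g_\xi:=\int\ell_\eta\,\xi(d\eta)$. By \eqref{eq:w}, the left-hand side is the supremum over $\xi$ of
\[
f(\nu,\xi):=\mu(g_\xi)-\nu(g_\xi)-\delta w(\xi)+J_{t,t+1}(\nu).
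\]
Applying \eqref{eq:gibbs} and \eqref{eq:ell}, first in $\sF$ and then in $\sE$, we find
\[
\min_\nu f(\nu,\xi)=\mu(g_\xi)-\nu_t(\ell_\xi)-\delta w(\xi)\le I_{t,t+1}(\mu)+\mu_t(\ell_\xi)-\nu_t(\ell_\xi)-\delta w(\xi).
\]
The minimax theorem gives the first claim. If the right-hand side of that claim vanishes, so do both terms on the left, and hence $\nu=(\nu_tQ)_{t+1}$. The second claim follows by iteration.
\end{proof}

Now fix $\nu\in\Prob(Y_N)$. Define convex continuous functions $M_t$ on $\Prob(X_t)$ by
\[
M_0:=0,\qquad M_t(\mu):=\max\big\{M_{t-1}(\mu)+I_{t-1,t}(\mu),\ J_t(\nu)+b_t^0(\mu,\nu)\big\}.
\]
One should think of $e^{-nM_t(\mu)}$ as the largest mass which can be led along $\mu$ to the output $\nu_t$ while responses by Lemma \ref{lem:respond} remain affordable.

\begin{lemma}\label{lem:steer}
For each $t\le N$ there is $\mu\in\Prob(X_t)$ with $M_t(\mu)=J_t(\nu)$ and $b_t^0(\mu,\nu)=0$.
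\end{lemma}
\begin{proof}
We prove by induction on $t$ that
\begin{equation}\label{eq:steer}
\min_{\mu\in\Prob(X_t)}\big[M_t(\mu)-\mu(\ell_\zeta)\big]\le J_t(\nu)-\nu_t(\ell_\zeta)\qquad\text{for all }\zeta\in\V^\theta_{N-t}.
\end{equation}
The lemma is the case $\zeta=\theta$, since $\ell_\theta=0$ and $M_t\ge J_t(\nu)+b_t^0$.

For $t=0$, \eqref{eq:steer} is part of \eqref{eq:hyp}. Let $t\ge1$ and fix $\zeta$. For a finitely supported measure $m\ge0$ on $\C_{N-t}$ put $g_m:=\ell_\zeta+\int(\ell_\zeta-\ell_\eta)\,m(d\eta)$ and
\[
f(\mu,m):=\big[M_{t-1}(\mu)+I_{t-1,t}(\mu)-\mu(g_m)\big]-\big[J_t(\nu)-\nu_t(g_m)\big].
\]
By \eqref{eq:gibbs} and \eqref{eq:ell}, the minimum of the first bracket over $\mu$ equals
\[
\min_{\mu_{t-1}}\big[M_{t-1}(\mu_{t-1})-\mu_{t-1}(\ell_{(\zeta,m)})\big],
\]
and the second bracket is at least $J_{t-1}(\nu)-\nu_{t-1}(\ell_{(\zeta,m)})$. The induction hypothesis for the index $(\zeta,m)$ thus gives $\min_\mu f(\mu,m)\le0$.

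By the minimax theorem there is a single $\mu$ with $f(\mu,m)\le0$ for all $m$. Take $m=0$, and then $m=s\delta_\eta$ with $s\to\infty$. This shows that
\[
M_{t-1}(\mu)+I_{t-1,t}(\mu)-J_t(\nu)\qquad\text{and}\qquad\mu(\ell_\eta)-\nu_t(\ell_\eta)\quad(\eta\in\C_{N-t})
\]
are all bounded above by $\mu(\ell_\zeta)-\nu_t(\ell_\zeta)$. This is \eqref{eq:steer}.
\end{proof}

\section{Construction of the causal kernel}\label{sec:sim}

We keep the assumptions of the previous section. The lemmas proved there are accurate only on the exponential scale, whereas we need the output to have exactly the right law. We first build, for each parameter and each possible output, a rule which under that parameter produces almost nothing but that output. The right mixture of these rules is then found by solving a linear system.

\subsection{Types}
A \emph{type} is a probability on $X_t$ or $Y_t$ whose weights are multiples of $1/n$. Let $\hat\mu_t$ be the empirical distribution of the $n$ copies in $\sE^n$ at time $t$. Let $q_\vartheta$ be the law under $Q_\vartheta^{\otimes n}$ of the empirical distribution of $\sF^n$ at time $N$.

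The letters $C,c$ denote positive constants which depend only on $\sE,\sF,\sU$. We write $a\lesssim b$ for $a\le n^Cb$, and $a\approx b$ if also $b\lesssim a$. We use the following standard facts \cite[Chapter 2]{CK} and their analogues for $\sF$. The number of types is $\lesssim1$. For types $\mu$,
\[
P^{\otimes n}(\hat\mu_t=\mu_t)\approx e^{-nI_t(\mu)},\qquad
P_\vartheta^{\otimes n}(\hat\mu_N=\mu)=e^{n\mu(\ell_\vartheta)}P^{\otimes n}(\hat\mu_N=\mu).
\]
Changing $\mu$ by $O(1/n)$ changes $nI_{s,t}(\mu)$ by $O(\log n)$. Finally, if a type on $Y_t$ is within $O(1/n)$ of $\rho_t$ and $\rho_{t+1}$ extends $\rho_t$, then rounding inside each atom extends the type to one within $O(1/n)$ of $\rho_{t+1}$.

A \emph{simulator} $S$ is a randomized rule which at each time $t$, having seen $\hat\mu_t$, outputs a type on $Y_t$ extending its previous output. We write $S_\vartheta$ for the law of its final output under the parameter $\vartheta$. Set
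\[
\lambda:=(K\log n/n)^{1/4},
\]
where $K\ge1$ will be chosen later. The constants below do not depend on $K$, and $n$ is assumed large in terms of $K$.

\subsection{Aiming at one output}

\begin{proposition}\label{prop:one}
For every $\theta$ and every type $\nu$ on $Y_N$ there are a simulator $S$ and a number $\omega>0$ such that, pointwise on types,
\[
0\le\omega S_\theta-q_\theta(\nu)\delta_\nu\lesssim e^{-\lambda^4n}q_\theta,\qquad
\omega S_\vartheta\lesssim e^{C\lambda n}q_\vartheta\quad(\vartheta\in\Theta).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the course.} Abbreviate $J_s:=J_s(\nu)$, and let $t\ge0$ be the first time with $J_t\ge J_N-\lambda^2$. Take $\mu\in\Prob(X_t)$ from Lemma \ref{lem:steer} and write $M_s:=M_s(\mu)$. Thus $J_s\le M_s\le M_t=J_t$ for $s\le t$.

Let $\mu'$ be a type on $X_t$ within $C/n$ of $(1-\lambda)\mu+\lambda P$, and put
\[
M'_s:=(1-\lambda)M_s+\lambda J_t+(J_N-J_t),\qquad0\le s\le t.
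\]
With $\delta:=C\lambda$ for a suitable $C$, the following hold.
\begin{enumerate}
\item[(i)] $M'_t=J_N$, and $M'_s-M'_{s-1}\ge I_{s-1,s}(\mu')-C\log n/n$ for $1\le s\le t$.
\item[(ii)] $M'_s\ge J_s+b_s^\delta(\mu',\nu)$ for $s\le t$.
\item[(iii)] $M'_s\ge J_s+\lambda^3$ for $s<t$.
\item[(iv)] If $s\ge t$ and $\pi\in\Prob(X_s)$ extends $\mu'$ with $I_{t,s}(\pi)\le\lambda^2$, then $b_s^\delta(\pi,\nu)=0$.
\end{enumerate}
Indeed, (i) follows from $M_s-M_{s-1}\ge I_{s-1,s}(\mu)$, convexity and $I_{s-1,s}(P)=0$. Item (ii) follows from $M'_s\ge M_s$ and \eqref{eq:perturb}. For (iii), note that $M'_s-J_s\ge\lambda(J_N-J_s)$. For (iv), Pinsker's inequality shows that $\pi$ and $\nu_s$ are within $C\lambda$ of $(\mu P)_s$ and $(\nu_tQ)_s$, respectively. Since $b_s^0(\mu P,\nu_tQ)=0$ by Lemma \ref{lem:respond}, we conclude by \eqref{eq:perturb}.

\emph{Step 2: the simulator.} At time $0$ the simulator is \emph{on course}. If it is on course at time $s-1$, it stays so at time $s$ in the following two cases.
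\begin{itemize}
\item We have $s\le t$ and $\hat\mu_s=\mu'_s$, and an independent coin succeeds. The success probability is the smaller of $1$ and $\exp(-n[M'_s-M'_{s-1}-I_{s-1,s}(\mu')])$.
\item We have $s>t$ and $I_{t,s}(\hat\mu_s)\le\lambda^2$.
\end{itemize}
While on course, it outputs $\nu_s$.

Suppose that $s<N$ is the last time at which it is on course. Starting from $\rho_s:=\nu_s$, it chooses at each time $r>s$ an extension $\rho_r$ of $\rho_{r-1}$ as the response to $\hat\mu_r$ given by Lemma \ref{lem:respond}. It then outputs a type $\hat\nu_r$ which extends its previous output and is within $C/n$ of
\[
\rho'_r:=(1-\lambda)\rho_r+\lambda(\nu_sQ)_r.
\]
These choices are made deterministically.

By (i), the probability under $\theta$ of being on course at a time $s\le t$ is $\approx e^{-n(M'_s-M'_0)}$. Given that the simulator is on course at time $t$, it leaves later with probability $\lesssim e^{-\lambda^2n}$, which is at most $1/2$ for large $n$. We define $\omega$ as $q_\theta(\nu)$ divided by the probability under $\theta$ of being on course at time $N$. Since $M'_t=J_N$, we have $\omega\approx e^{-nM'_0}$.

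\emph{Step 3: staying on course.} This event contributes exactly $q_\theta(\nu)\delta_\nu$ to $\omega S_\theta$. On it, (iv) and \eqref{eq:final} give $\hat\mu_N(\ell_\vartheta)\le\nu(\ell_\vartheta)+\delta$. So it contributes at most $e^{\delta n}q_\vartheta(\nu)\delta_\nu$ to $\omega S_\vartheta$.

\emph{Step 4: leaving the course.} Fix $s<N$ and a type $\pi$ on $X_N$. Let $B$ be the event that $s$ is the last time on course and $\hat\mu_N=\pi$, and assume that $B$ has positive probability. On $B$ the measures $\rho:=\rho_N$, $\rho':=\rho'_N$ and $\hat\nu:=\hat\nu_N$ are constant. By Step 2,
\[
\omega\,\mathbb P_\theta(B)\lesssim e^{-nG},\qquad\text{where }G:=M'_{s\wedge t}+I_{s\wedge t,N}(\pi).
\]
We have $G\ge J_s+b_s^\delta(\pi,\nu)+I_{s,N}(\pi)$, by (ii) if $s<t$ and by (i) and (iv) if $s\ge t$. Summing the inequalities of Lemma \ref{lem:respond} over the remaining periods gives
\begin{equation}\label{eq:G}
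G\ge J_N(\rho)+b_N^\delta(\pi,\rho).
\end{equation}
Moreover $G\ge J_s+\lambda^3$. For $s<t$ this follows from (iii), and for $s\ge t$ from $I_{t,s+1}(\pi)>\lambda^2$. By convexity,
\[
J_N(\rho')\le(1-\lambda)J_N(\rho)+\lambda J_s\le\min\{J_N(\rho),\,G-\lambda^4\}.
\]
Since $q_\theta(\hat\nu)\approx e^{-nJ_N(\rho')}$, we obtain $\omega\,\mathbb P_\theta(B)\lesssim e^{-\lambda^4n}q_\theta(\hat\nu)$.

For arbitrary $\vartheta$ we use \eqref{eq:G} and \eqref{eq:final}, and then $J_N(\rho')\le J_N(\rho)$ and $\|\rho-\hat\nu\|_1\le C\lambda$:
\[
\omega\,\mathbb P_\vartheta(B)\lesssim e^{-nG+n\pi(\ell_\vartheta)}\le e^{-nJ_N(\rho)+n\rho(\ell_\vartheta)+n\delta}\lesssim e^{C\lambda n}q_\vartheta(\hat\nu).
\]
Summing over the $\lesssim1$ pairs $(s,\pi)$ completes the proof.
\end{proof}

\subsection{Exact simulation}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
That (2) implies (1) follows from Lemma \ref{lem:mono}. Assume (1).

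At time $1$ we observe the first period of $\sU^r$ and select a parameter $\hat\theta$ whose first-period law is closest to the empirical one. Let $p_{\theta\vartheta}$ be the probability under $\theta$ that $\hat\theta=\vartheta$. As $\sU$ is separating, $p_{\theta\vartheta}\le Ce^{-cr}$ for $\vartheta\ne\theta$.

Let $S^{\vartheta,\nu}$ and $\omega^{\vartheta,\nu}$ be given by Proposition \ref{prop:one} for the pair $(\vartheta,\nu)$. Consider the square matrix
\[
\Gamma_{(\theta,\nu'),(\vartheta,\nu)}:=p_{\theta\vartheta}\,\omega^{\vartheta,\nu}S_\theta^{\vartheta,\nu}(\nu')\big/q_\theta(\nu').
\]
By the proposition, the absolute row sums of $\Gamma-\mathrm{Id}$ are at most $n^C(n^{-K}+e^{C\lambda n-cr})$. Take $K:=C+1$ and $r:=\lceil(C+1)\lambda n/c\rceil$, which is of the order claimed. For large $n$ the row sums are then at most $1/3$. By the Neumann series, $\Gamma x=\mathbf 1$ has a solution all of whose entries are at least $1/2$. This equation says that
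\begin{equation}\label{eq:exact}
\sum_\vartheta p_{\theta\vartheta}\sum_\nu x_{\vartheta,\nu}\,\omega^{\vartheta,\nu}S_\theta^{\vartheta,\nu}=q_\theta\qquad\text{for all }\theta.
\end{equation}
Compare total masses in \eqref{eq:exact}. The stochastic matrix $(p_{\theta\vartheta})$ is invertible for large $n$, so $\sum_\nu x_{\vartheta,\nu}\omega^{\vartheta,\nu}=1$ for each $\vartheta$.

We may therefore proceed as follows. At time $1$, compute $\hat\theta$, draw $\nu$ with probability $x_{\hat\theta,\nu}\omega^{\hat\theta,\nu}$, and start $S^{\hat\theta,\nu}$ on $\sE^n$. By \eqref{eq:exact}, the final output has law $q_\theta$ under every $\theta$.

At each time $t$ we also draw a sequence in $Y_t^n$, uniformly among those which refine the previous sequence and have the type just produced. This procedure commutes with permutations of the copies, so the final sequence is uniform given its type. Hence it has law $Q_\theta^{\otimes n}$. Every strategy for $\sF^n$ can thus be reproduced by a randomized strategy for $\sE^n\otimes\sU^r$. Since randomization does not increase the value, (2) follows.
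\end{proof}

\section{General filtrations}\label{sec:general}

We now sandwich a general experiment between two finite ones. We need the normalized divergences to converge uniformly in $\kappa$. Adapted weak convergence alone does not ensure this, because indices in $\V_N$ can give great weight to rare events. We therefore control supports as well.

Let $\Sigma(\sE)$ be the support of the law of $(Z_1,\dots,Z_N)$. We say that $L$-bounded experiments $\sE_i$ \emph{approximate} $\sE$ if $\Nm(\sE_i)\to\Nm(\sE)$ and every neighbourhood of $\Sigma(\sE)$ contains $\Sigma(\sE_i)$ for large $i$.

\begin{lemma}\label{lem:quant}
For every $\sE$ there are finite experiments $\sE_i^+\succeq\sE\succeq\sE_i^-$ such that both sequences approximate $\sE$.
\end{lemma}
\begin{proof}
Let $\varepsilon:=1/i$.

For $\sE_i^-$, partition each $\Z_t$ into finitely many Borel sets of diameter at most $\varepsilon$. Let $\F'_t$ record the cells containing $Z_1,\dots,Z_t$, and let $Z'_t$ be the predictions in this smaller filtration. We have $Z'_N=\bar\E[Z_N|\F'_N]$ and $\Law(Z_{t+1}|\F'_t)=\bar\E[Z_t|\F'_t]$. Convexity of the Kantorovich distance and backward induction show that $Z'_t$ is almost surely within $(N-t+1)\varepsilon$ of $Z_t$. This gives both approximation properties.

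For $\sE_i^+$, we construct finite sets $T_t\subseteq\Z_t$ and kernels $\tau_t$ from $\Z_t$ to $T_t$, for $t=N,\dots,1$. Triangulate the polytope $\Z_N$ with mesh at most $\varepsilon$. Let $T_N$ be the set of vertices and let $\tau_N(p)$ be given by the barycentric coordinates of $p$. For $t<N$ and $z\in\Z_t$ put
\[
z^\circ:=\int\tau_{t+1}(z')\,z(dz')\in\Prob(T_{t+1}).
\]
If $t\ge1$, triangulate the simplex $\Prob(T_{t+1})$ with mesh at most $\varepsilon$. Let $T_t$ be the set of vertices and let $\tau_t(z)$ be given by the barycentric coordinates of $z^\circ$.

By backward induction, $\tau_t(z)$ is supported within $(N-t+1)\varepsilon$ of $z$, and
\begin{equation}\label{eq:jensen}
\int V\,d\tau_t(z)\ge V(z)\qquad(V\in\D_t).
\end{equation}
For $t=N$, \eqref{eq:jensen} is Jensen's inequality. For $t<N$, its left side is at least $V(z^\circ)$ by Jensen's inequality, and $V(z^\circ)\ge V(z)$ by the induction hypothesis.

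Let $\sE_i^+$ be the coordinate process on $T_1\times\dots\times T_N$ with its natural filtration and the measures
\[
P_\theta(y_1,\dots,y_N):=k\,Z_0^\circ(y_1)\,y_1(y_2)\cdots y_{N-1}(y_N)\,y_N(\theta).
\]
These have mass one by \eqref{eq:jensen} for $V=\pm h_{\theta,1}$. The nested distribution of $\sE_i^+$ is $Z_0^\circ$, which is within $N\varepsilon$ of $Z_0$. By \eqref{eq:DP} and \eqref{eq:jensen}, $\sE_i^+\succeq\sE$.

It remains to check the supports. If $t<N$ and $y\in\supp\tau_t(z)$, then $\supp y\subseteq\supp z^\circ$. So each point of $\supp y$ lies in $\supp\tau_{t+1}(z')$ for some $z'\in\supp z$. It follows that every path in $\Sigma(\sE_i^+)$ is coordinatewise within $N\varepsilon$ of a path $(z_1,\dots,z_N)$ with $z_1\in\supp Z_0$ and $z_{t+1}\in\supp z_t$. Such a path belongs to $\Sigma(\sE)$, because $z\mapsto z(O)$ is lower semicontinuous for open $O$.
\end{proof}

\begin{lemma}\label{lem:uniform}
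Let $\sE_i$ approximate $\sE$ and let $\varepsilon>0$. Then for large $i$,
\[
|D_\kappa(\sE_i)-D_\kappa(\sE)|\le\varepsilon\|\kappa\|\qquad\text{for all }\kappa\in\K_N.
\]
\end{lemma}
\begin{proof}
It suffices to treat the indices with a given base $\theta$, which we take as reference parameter. Indices with $w=0$ have $\ell=0$ and can be ignored. For a continuous function $g$ whose last variable is $z_{t+1}$, and for $a\ge0$, put
\[
K_ag:=\frac1a\log\int e^{ag}\,z_t^\theta(dz_{t+1}),
\]
read as the mean if $a=0$. The map $(a,g)\mapsto K_ag$ is continuous for the uniform norm, and it is increasing in both arguments.

Let $\xi\in\C_{N-t}$ with $t<N$. By \eqref{eq:ell} and \eqref{eq:w} we have $\ell_\xi/w(\xi)=K_{w(\xi)}g$, where $w(\xi)\le1$ and $g$ is a convex combination of functions $\ell_\eta/w(\eta)$. The closed convex hull of a compact set in a Banach space is compact. So, by backward induction, the functions $\ell_\xi/w(\xi)$ lie in a compact subset of $C(\Z_t)$. For $t=0$ their equicontinuity proves the claim for $\C_N$.

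Now let $\zeta=\zeta_0\in\V_N^\theta$. Write $\zeta_{t-1}=(\zeta_t,m_t)$ and $c_t:=\prod_{s\le t}(1+|m_s|)$, with $c_0=1$. By \eqref{eq:ell}, the functions
\[
f_t:=\frac1{w(\zeta)}\Big(c_t\,\ell_{\zeta_t}(z_t)-\sum_{s=1}^tc_{s-1}\int\ell_\eta(z_s)\,m_s(d\eta)\Big)
\]
satisfy $f_{t-1}=K_{a_t}f_t$ with $a_t:=w(\zeta)/c_{t-1}$. Hence
\begin{equation}\label{eq:flat}
D_\zeta/\|\zeta\|=K_{a_1}\cdots K_{a_N}f_N,\qquad a_1\ge\dots\ge a_N.
\end{equation}
We have $\ell_{\zeta_N}=0$, and $w(\zeta)=\sum_sc_{s-1}\int w\,dm_s$ by \eqref{eq:w}. So $-f_N$ is a convex combination of functions $\ell_\eta(z_s)/w(\eta)$. It therefore ranges in a fixed compact subset of $C(\Z_1\times\dots\times\Z_N)$.

By passing to subsequences, it is now enough to prove the following. Suppose that $f^i\to f$ uniformly and that decreasing vectors $a^i$ converge to $a\in[0,\infty]^N$. Then the right side of \eqref{eq:flat}, formed with $a^i,f^i$ and evaluated at $\Nm(\sE_i)$, has a limit which depends only on $a$, $f$ and $\sE$. Indeed, this statement also applies to the constant sequence $\sE$.

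Let $a_1,\dots,a_s$ be the infinite entries of $a$. The functions $g^i:=K_{a^i_{s+1}}\cdots K_{a^i_N}f^i$ converge uniformly to a continuous function $g$. If $s=0$, the limit is $g(\Nm(\sE))$. If $s\ge1$, we claim that it is $\max_{\Sigma(\sE)}g$. The expression in question is at most $\max_{\Sigma(\sE_i)}g^i$, which gives the upper bound. For fixed $b>0$ and large $i$ it is at least $(K_b\cdots K_bg^i)(\Nm(\sE_i))$. This converges to $\frac1b\log\E_\theta\,e^{bg(Z_1,\dots,Z_s)}$, computed in $\sE$. Letting $b\to\infty$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:mono}, $\sE^n\succeq\sF^j$ implies $nD_\kappa(\sE)\ge jD_\kappa(\sF)$ for all $\kappa$. So $R(\sE,\sF)$ is at most the infimum, and the last sentence of the theorem holds.

Conversely, let $p,q$ be positive integers such that $p/q$ is less than the infimum. By Lemma \ref{lem:sep} there is $c>0$ with
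\[
qD_\kappa(\sE)-pD_\kappa(\sF)\ge c\|\kappa\|\qquad\text{for all }\kappa.
\]
Lemmas \ref{lem:quant} and \ref{lem:uniform} provide finite experiments $\sE^-\preceq\sE$ and $\sF^+\succeq\sF$ with $qD_\kappa(\sE^-)\ge pD_\kappa(\sF^+)$ for all $\kappa$. We may take $\sE^-$ separating, since $\bar\E|h_{\theta,1}-h_{\vartheta,1}|$ depends continuously on the nested distribution.

Apply Theorem \ref{thm:finite} to $(\sE^-)^q$, $(\sF^+)^p$ and $\sU=\sE^-$. Together with Lemma \ref{lem:product} it gives $\sE^{qn+o(n)}\succeq\sF^{pn}$. Hence $R(\sE,\sF)\ge p/q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:additive}]
Suppose not. By separation there are experiments $\sE_1,\dots,\sE_j$ and real numbers $y_i$ with
\[
\sum_iy_iD_\kappa(\sE_i)\ge0\quad\text{for all }\kappa,\qquad\sum_iy_i\Phi(\sE_i)<0.
\]
Add a separating experiment $\sE_0$ with a small coefficient $y_0>0$. By the two bounds of Lemma \ref{lem:sep}, both inequalities then survive small perturbations of the coefficients. So we may assume that all $y_i$ are integers.

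Let $\sE$ be the product of the $\sE_i^{y_i}$ with $y_i>0$, and let $\sF$ be the product of the $\sE_i^{-y_i}$ with $y_i<0$. Then $\sE$ is separating, and $R(\sE,\sF)\ge1$ by Theorem \ref{thm:main}. Additivity and monotonicity give $\Phi(\sE)\ge\Phi(\sF)$, a contradiction.
\end{proof}

\section{Nested divergences generate the adapted weak topology}\label{sec:top}

\begin{lemma}\label{lem:inj}
Fix a reference parameter $\theta$. For each $t$, the functions $\ell_\xi$, $\xi\in\C_{N-t}$, separate the points of $\Z_t$.
\end{lemma}
\begin{proof}
For $t=N$ this holds because $\ell_\vartheta(p)=\log(p(\vartheta)/p(\theta))$. Assume the claim for $t+1$ and let $z\in\Z_t$. Given $\eta_1,\dots,\eta_j\in\C_{N-t-1}$ and numbers $s_i\ge0$ with $\sum_is_i\le1$, put $\xi:=\sum_is_i\delta_{\eta_i}+(1-\sum_is_i)\delta_\theta$. Then
\[
e^{\ell_\xi(z)}=\int\exp\Big(\sum_is_i\ell_{\eta_i}\Big)\,dz^\theta.
\]
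A compactly supported law on $\R^j$ is determined by its Laplace transform on an open set. So the numbers $\ell_\xi(z)$ determine the joint law of any finitely many $\ell_\eta$ under $z^\theta$. By the induction hypothesis and the Stone--Weierstrass theorem they determine $z^\theta$. We recover $z$ by dividing by $h_{\theta,t+1}$ and normalizing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
By \eqref{eq:DP}, (1) implies (2). By Lemma \ref{lem:mono}, (2) implies (3). The map $z\mapsto(\ell_\xi(z))_{\xi\in\C_N}$ is continuous and, by Lemma \ref{lem:inj}, injective on the compact space $\Z_0$. Hence it is a homeomorphism onto its image, and (3) implies (1). If both exchange rates are at least $1$, all divergences of $\sE$ and $\sF$ agree by Lemma \ref{lem:mono}, and so do the nested distributions.
\end{proof}

\section{Independent signals}\label{sec:indep}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
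For independent signals, backward induction in \eqref{eq:ell} shows that for $\kappa\in\K_{N-t}$
\[
\ell_\kappa=\sum_\vartheta\bar\kappa(\vartheta)\log\frac{h_{\vartheta,t}}{h_{\theta,t}}+\varphi(\kappa).
\]
Here the constants $\varphi(\kappa)$ vanish for $t=N$ and satisfy
\begin{align*}
\varphi(\xi)&=\Lambda_{t+1}(\bar\xi)+\int\varphi\,d\xi,\\
\varphi(\zeta,m)&=\Lambda_{t+1}\big(\overline{(\zeta,m)}\big)+(1+|m|)\varphi(\zeta)-\int\varphi\,dm.
\end{align*}
The difference $\psi:=\varphi^\sE-r\varphi^\sF$ obeys the same recursion with $\Delta_{t+1}$ in place of $\Lambda_{t+1}$. Recall that $\cav g(\gamma)$ is the supremum of the finite averages of $g$ with barycenter $\gamma$. Optimizing one level at a time therefore gives, for $t<N$,
\begin{align*}
\sup\{\psi(\xi):\xi\in\C_{N-t},\ \bar\xi=\alpha\}&=\overline\Delta_{t+1}(\alpha)&&(\alpha\in\mathbb S),\\
\inf\{\psi(\zeta):\zeta\in\V^\theta_{N-t},\ \bar\zeta=\alpha\}&=\underline\Delta_{t+1}(\alpha)&&(\alpha\in\mathbb S_\theta).
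\end{align*}
By Theorem \ref{thm:main}, $R(\sE,\sF)\ge r$ means that $\psi\le0$ on $\C_N$ and $\psi\ge0$ on $\V_N$. The case $t=0$ completes the proof.
\end{proof}

\begin{proof}[Proof for Example \ref{ex:swap}]
Take $r=1$ and $f:=\Lambda^A-\Lambda^B$, so that $\Delta_1=f$ and $\Delta_2=-f$. Then $\overline\Delta_1=f+\cav(-f)$, which is nonpositive only if $f$ is convex on $\mathbb S$.

Parametrize $\mathbb S$ by $\alpha(1)\in[0,1]$ and put $c:=\log19$. We have $\Lambda^B=\log\frac12(1+e^{\Lambda^A})$, together with $\Lambda^A(0)=0$, $(\Lambda^A)'(0)=-0.9\,c$ and $(\Lambda^A)''(0)=0.19\,c^2$. Hence
\[
f''(0)=\tfrac12(\Lambda^A)''(0)-\tfrac14(\Lambda^A)'(0)^2=(0.095-0.2025)\,c^2<0.
\]
So $f$ is not convex, and $R(\sE,\sF)<1$.
\end{proof}

\end{document}
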